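\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{oprob}[thm]{Open Problem}

\newcommand{\BB}{\mathrm{BB}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\uhr}{{\upharpoonright}}

\begin{document}

\title{Partial functions and Turing reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\BB^A(n)$ be the largest number whose plain Kolmogorov complexity
relative to $A$ is at most $n$. It is shown that for almost every set $B$,
in the sense of measure and of category, a set $A$ is Turing reducible to
$B$ iff $\BB^A(n) \leq \BB^B(n+c)$ for some $c$ and all $n$. So the Turing
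degree of a typical oracle is determined by the growth rate of its busy
beaver function. The equivalence holds whenever $B$ is weakly $2$-random,
weakly $2$-generic, low for $\Omega$ or of hyperimmune-free degree; Chong,
Hoi, Stephan and Turetsky had obtained it for recursive $B$. It fails for
the halves of $\Omega$. Every set above the halting problem shares its
growth rate with continuum many sets. For prefix-free complexity, the sets
of least growth rate are those which are low for Martin-L\"of randomness.
\end{abstract}

\section{Introduction}

\noindent
Many properties of an oracle can be read off from the growth of the
functions which it computes; Martin's characterisation of the high degrees
\cite{Mar66} is the best known case. For sets below the halting problem $K$,
even Turing reducibility is such a property: $A \leq_T B$ iff every total
$A$-recursive function is majorised by a total $B$-recursive one. Once $A$
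may be arbitrary, this equivalence fails for every $B$. Indeed, continuum
many sets have hyperimmune-free degree \cite{MM68}, that is, compute only
functions with a recursive bound.

It is natural to try to repair this with partial functions. Stephan and Yu
\cite{SY14} asked that the majorising function be defined wherever the
majorised one is; their relation agrees with Turing reducibility when
$B \not\geq_T K$. Here the domains carry information in addition to the
values. Chong, Hoi, Stephan and Turetsky \cite{CHST15} freed the comparison
from the domains by allowing the larger value to occur at a different
argument. They studied the resulting notion of domination, called
pdominance, of which Zhao \cite{Zha26} considered density variants. For
majorisation they treated the case that the upper oracle is recursive, and
they proved that the lower oracle must then be recursive too. The present
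work studies this relation between two arbitrary oracles. Arguments of the
functions to be compared are positive integers.

\begin{defi}
A partial function $\phi$ \emph{pmajorises} a partial function $\psi$ iff
there is a constant $\kappa$ such that every $x \in \dom(\psi)$ has a
$y \in \dom(\phi)$ with $y \leq \kappa x$ and $\phi(y) > \psi(x)$. Write
$A \leq_p B$ iff every partial $A$-recursive function is pmajorised by a
partial $B$-recursive function. Write $A \equiv_p B$ iff $A \leq_p B$ and
$B \leq_p A$.
\end{defi}

\noindent
The sets $A \leq_p \emptyset$ are the phif sets of \cite[Section 6]{CHST15}.
The relation depends only on the growth of one function. Let $U$ be a plain
universal oracle machine, with complexity $C^A$, and put
$$
   \BB^A(n) = \max(\{0\} \cup \{y : C^A(y) \leq n\}), \qquad
   \BB = \BB^{\emptyset}.
$$

\begin{prop} \label{pr:bb}
$A \leq_p B$ iff there is a $c$ with $\BB^A(n) \leq \BB^B(n+c)$ for all $n$.
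\end{prop}

\begin{proof}
Let $u^A(x) = U^A(p)$, where $1p$ is the binary expansion of $x$. If a
partial $B$-recursive $\phi$ pmajorises $u^A$ with constant $\kappa$, then
every nonzero value $\BB^A(n)$ is below some $\phi(y)$ with
$y < \kappa 2^{n+1}$. Such a value satisfies $C^B(\phi(y)) \leq n+O(1)$.

Conversely, let $\psi$ be partial $A$-recursive. There is a $d$ such that,
for $x \in \dom(\psi)$ and $n = \lfloor \log x \rfloor$, one has
$\psi(x) < \BB^A(n+d) \leq \BB^B(n+d+c)$. The last number is $u^B(y)$ for
some $y < 2^{d+c+1}x$.
\end{proof}

\noindent
Recall that $B$ is \emph{weakly $2$-random} iff it lies in no null
$\Pi^0_2$-class, and \emph{low for $\Omega$} iff Chaitin's $\Omega$ is
Martin-L\"of random relative to $B$. It is \emph{weakly $2$-generic} iff for
every total $K$-recursive $F$ which maps strings to extensions of them,
there are infinitely many prefixes $\beta$ of $B$ such that $F(\beta)$ is a
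prefix of $B$. The first two classes have measure $1$ and the third is
comeagre. The main result is the following.

\begin{thm} \label{th:main}
Let $B$ be weakly $2$-random, weakly $2$-generic, low for $\Omega$ or of
hyperimmune-free degree. Then for every set $A$,
$$
   A \leq_T B \iff \exists c\,\forall n\,[\BB^A(n) \leq \BB^B(n+c)].
$$
Furthermore, $A \equiv_p B$ iff $A \equiv_T B$.
\end{thm}

\noindent
Chaitin's characterisation of the recursive sets \cite{Cha76}, relativised,
shows that $A \leq_T B$ follows from $C^B(y) \leq C^A(y)+O(1)$ for all $y$.
The hypothesis of Theorem~\ref{th:main} retains only the size of the largest
number of each complexity, and it does not ask $B$ to describe that number.
Another related result is Miller's \cite{Mil09}: if $B$ is low for $\Omega$
and the prefix-free complexities satisfy $H^B \leq H^A+O(1)$, then
$A \leq_T B'$.

The next example shows that the constant shift cannot be replaced by a
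logarithmic one, and that Martin-L\"of randomness of $B$ does not suffice.
Let $\Omega_s$ be a recursive nondecreasing rational approximation to
$\Omega$, and let $c_\Omega(m)$ be the least $s$ with
$\Omega_s \geq 0.(\Omega \uhr m)$.

\begin{exmp} \label{ex:half}
If $A$ is low for $\Omega$, then $\BB^A(n) \leq \BB(n+3\log n+O(1))$.
Furthermore, $A \leq_p B$ for the low Martin-L\"of random set $B$ given by
$B(n) = \Omega(2n)$.
\end{exmp}

\begin{proof}
Let $m = n+3\lceil \log n \rceil$. If $\BB^A(n) \geq c_\Omega(m)$, then
$\Omega \uhr m$ can be computed relative to $A$ from $n$ and a plain program
of length at most $n$. Thus $H^A(\Omega \uhr m) \leq n+2\log n+O(1)$, which
can hold for only finitely many $n$. So, for almost all $n$,
$$
   \BB^A(n) < c_\Omega(m) \leq \BB(m+O(1)).
$$
As observed in \cite[Section 1]{CHST15}, the set $B$ is low, and it computes
$c_\Omega(2n)$ from the $n$ missing bits of $\Omega \uhr 2n$. Hence
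$\BB^A(n) < c_\Omega(2n) \leq \BB^B(n+O(1))$ for almost all $n$.
\end{proof}

\noindent
Section~\ref{se:paced} isolates a property shared by the four classes in
Theorem~\ref{th:main}, and Section~\ref{se:turing} derives the theorem from
it. Section~\ref{se:above} treats the sets above $K$, and
Section~\ref{se:sum} the prefix-free variant. Notions and standard facts not
explained here can be found in \cite{DH10,Nie09}.

\section{Clocks and paced sets} \label{se:paced}

\noindent
Fix a standard enumeration of the r.e.\ sets with
$W_{e,s} \subseteq \{0,1,\ldots,s-1\}$. The \emph{ticks} of the $e$-th
\emph{clock} are the stages $s>0$ with $W_{e,s} \neq W_{e,s-1}$. They are
listed as $s^e_0 < s^e_1 < \ldots$, and the list may be finite or empty.
One can decide whether a given number is the tick $s^e_r$. Clocks will be
specified by rules which say how long to wait for the next tick.

\begin{lem} \label{le:clock}
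For every partial recursive $\theta$ there is a one-one recursive function
$z \mapsto e(z)$ with the following property. If $e = e(z)$ and the ticks
$s^e_0,\ldots,s^e_{r-1}$ exist, then $s^e_r$ exists iff
$\theta(z,e,s^e_0,\ldots,s^e_{r-1})$ is defined, and in that case $s^e_r$ is
larger than this value.
\end{lem}

\begin{proof}
By the recursion theorem with parameters, the enumeration may use its own
index $e$. When $\theta$ returns $t$, it enumerates one new number above
$t$. It then waits for the stage at which this number appears in $W_e$,
records that stage as the next tick and calls $\theta$ again.
\end{proof}

\begin{defi}
Given a function $f$, an index $r$ is \emph{prompt} on the clock $e$ iff
$s^e_{r+1}$ exists and $f(s^e_r) \leq s^e_{r+1}$. A set $B$ is \emph{paced}
iff for every total $B$-recursive $f$ there are infinitely many $e$ such
that
\begin{itemize}
\item $s^e_0$ exists and $f(e) \leq s^e_0$;
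\item at least a fraction $1/e$ of the indices $r < 2^{s^e_0}$ are prompt.
\end{itemize}
\end{defi}

\noindent
So a clock with a small index first outwaits $f$ and then keeps up with it
on a fair part of a very long run. The paced sets are closed downwards under
Turing reducibility.

\begin{thm} \label{th:paced}
Every set which is of hyperimmune-free degree, weakly $2$-generic, weakly
$2$-random or low for $\Omega$ is paced.
\end{thm}

\begin{proof}
Let $f = \Phi^B$ be total. In each case Lemma~\ref{le:clock} supplies the
clocks. The upper index of the ticks is omitted.

\medskip
\noindent
{\bf Hyperimmune-free degrees.}
Let $g$ be a recursive function majorising $f$. Take clocks with
$s_0 > g(e)$ and $s_{r+1} > g(s_r)$ for all $r$. Then every index is prompt.

\medskip
\noindent
{\bf Weakly $2$-generic sets.}
For a string $\beta$, the clock $e = e(\beta)$ searches for
$\beta_0 \succeq \beta$ such that $\Phi^{\beta_0}(e)$ is defined, and it
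ticks after this value. Then, successively for $r < 2^{s_0}$, it searches
for $\beta_{r+1} \succeq \beta_r$ such that $\Phi^{\beta_{r+1}}(s_r)$ is
defined, and it ticks after that value. Let $F(\beta)$ be the last string
found, or $\beta$ if none is found. The function $F$ is total and
$K$-recursive, so $F(\beta) \prec B$ for infinitely many $\beta$. For such
$\beta$ no search can have failed, as $\Phi^B$ is total. Hence
$f(e) \leq s_0$ and all $r < 2^{s_0}$ are prompt.

\medskip
\noindent
{\bf Weakly $2$-random sets.}
Say that $X$ \emph{succeeds} at $e$ iff $\Phi^X(e){\downarrow} \leq s_0$ and
at least half of the $r < 2^{s_0}$ satisfy
$\Phi^X(s_r){\downarrow} \leq s_{r+1}$, where the ticks mentioned have to
exist. This is a $\Sigma^0_1$-property of $X$. So
$$
   N_m = \{X : \Phi^X \mbox{ is total and $X$ succeeds at no } e \geq m\}
$$
is a $\Pi^0_2$-class, and it suffices to show that it is null for every $m$.

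For a string $\beta$, the clock $e = e(\beta)$ searches for a $t$ such that
$\Phi^X(e){\downarrow} \leq t$ on more than $9/10$ of the measure of the
cylinder $[\beta]$, and it ticks after $t$. Each further tick $s_{r+1}$ is
obtained in the same way from $\Phi^X(s_r)$.

Suppose that $N_m$ has positive measure. By the Lebesgue density theorem
there is a $\beta$ with $e(\beta) \geq m$ such that $N_m$ has relative
measure above $9/10$ in $[\beta]$. All ticks of the clock $e(\beta)$ then
exist. Within $[\beta]$, the condition on $s_0$ fails with probability below
$1/10$. By Markov's inequality, the condition on the indices $r$ fails with
probability below $1/5$. So some member of $N_m$ succeeds at $e(\beta)$, a
contradiction.

\medskip
\noindent
{\bf Sets which are low for $\Omega$.}
For a string $\rho$, the clock $e = e(\rho)$ waits for a stage $t \geq 2$
with $\Omega_t \geq 0.\rho$ and ticks after $t$. For $r \geq 1$, it makes
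its tick $s_r$ once it has found a $t$ with
$\Omega_t \geq 0.\rho + r 2^{-|\rho|-s_0}$.

Let $g(m) = \max\{f(e(\rho)) : |\rho| = m\}$. If $g(m) \geq c_\Omega(m)$,
then $B$ computes $\Omega \uhr m$ from $m$. This happens only finitely
often, since $\Omega$ is random relative to $B$. Hence
$f(e(\rho)) \leq s_0$ for almost all $\rho \prec \Omega$. It remains to
find infinitely many $\rho \prec \Omega$ for which at least a quarter of the
indices $r < 2^{s_0}$ are prompt.

Suppose that this fails for all prefixes of $\Omega$ which extend some
$\rho_0 \prec \Omega$. For any $\rho$, let $D(\rho)$ be the set of all
$r < 2^{s_0}$ such that $s_r$ exists and the tick $s_{r+1}$ does not occur
before stage $f(s_r)$. This set is uniformly r.e.\ in $B$. If
$\rho_0 \preceq \rho \prec \Omega$, then $D(\rho)$ consists of the prompt
indices and the index of the last tick. So it has at most $2^{s_0}/4$
elements. Moreover, the index of the last tick, written with $s_0$ bits, is
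the block of $\Omega$ which follows $\rho$.

Now let $V_0 = \{\rho_0\}$. Let $V_{j+1}$ consist of all $\rho\tau$ where
$\rho \in V_j$ and $\tau$ is the $s_0^{e(\rho)}$-bit expansion of one of the
first $2^{s_0^{e(\rho)}}/4$ numbers enumerated into $D(\rho)$. The open set
generated by $V_j$ is uniformly r.e.\ in $B$, has measure at most $4^{-j}$
and contains $\Omega$. This contradicts the assumption on $B$.
\end{proof}

\section{Paced sets and Turing reducibility} \label{se:turing}

\begin{thm} \label{th:turing}
If $B$ is paced and $A \leq_p B$, then $A \leq_T B$.
\end{thm}

\noindent
The idea is to use the arguments from $2^n$ to $2^{n+1}-1$ for a plan which
lists $k$ possible prefixes of $A$. Each of them produces $2^n$ increasing
values during its own period of time. If the majorising function reacts to
all $k$ periods, it needs about $k2^n$ arguments, which is impossible for
large $k$.

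The difficulty is to get a reaction to a new string, since the construction
sees neither $B$ nor which strings are prefixes of $A$. If
$A \not\leq_T B$, however, there are two plans, both reacted to, whose
strings are incomparable. Every candidate for $A$ is then new to at least
one of them, so one of the two plans can be extended. This use of two
incompatible guesses resembles box promotion in the work of Cholak, Downey
and Greenberg \cite{CDG08}. A density increment argument locates the
additional period.

\medskip
\noindent
{\it Proof of Theorem~\ref{th:turing}.}

\medskip
\noindent
{\bf Windows and plans.}
A \emph{window} is a triple $w = (e,b,i)$ with $i < 2^b$. If $s = s^e_0$
exists and $b \leq s$, then $w$ stands for the set of the indices $r$ with
$$
   i\,2^{s-b} \leq r < (i+1)\,2^{s-b}.
$$
If $b+g \leq s$, the \emph{$g$-cells} of $w$ are the windows
$(e,b+g,i2^g+c)$ with $c < 2^g$. They split $w$ into equal parts.

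A \emph{plan} is a tuple $\pi = (\ell;\sigma_1,w_1,\ldots,\sigma_k,w_k)$,
where $k \geq 0$, the $w_j$ are windows and the $\sigma_j$ are distinct
binary strings of length $\ell$. Call $k$ its \emph{rank} and $\ell$ its
\emph{width}. The plan is \emph{above} a string $\rho$ iff
$\ell \geq |\rho|$ and every $\sigma_j$ extends $\rho$. Fix an effective
bijection between plans and natural numbers, which are called their codes.

\medskip
\noindent
{\bf The function to be pmajorised.}
Let $c < 2^n$ and let $\pi$ be the plan with code $n$. To compute
$\psi^X(2^n+c)$, look for the $j$ with $\sigma_j \prec X$; there is at most
one. Let $w_j = (e,b,i)$. If $s^e_0$ exists and $b+n \leq s^e_0$, take the
least index $r$ in the $c$-th $n$-cell of $w_j$ and output $t = s^e_r$. If
any of these steps fails, the value is undefined.

Whenever such an output $t$ exists, call $(n,\sigma_j,t)$ a \emph{request}.
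Every request has $n \leq t$. Therefore, given $s$, one can compute the
finite list of all requests with $t \leq s$.

As $A \leq_p B$, there is a partial $B$-recursive $\phi$ which pmajorises
$\psi^A$ with an integer constant $\kappa$. A request $(n,\sigma,t)$ is
\emph{answered by stage $u$} iff there is a $y < \kappa 2^{n+1}$ such that
$\phi(y)$ converges within $u$ steps and $t < \phi(y) \leq u$. Every request
with $\sigma \prec A$ is answered by some stage.

\medskip
\noindent
{\bf Realising a plan.}
An index $r$ is a \emph{hit} for $\sigma$ on the clock $e$ iff $s^e_{r+1}$
exists and all requests $(n,\sigma,t)$ with $t \leq s^e_r$ are answered by
stage $s^e_{r+1}$. For $w = (e,b,i)$, the pair $(\sigma,w)$ is
\emph{$g$-dense by stage $u$} iff $s^e_0$ exists, $b+g \leq s^e_0$ and at
least half of the $g$-cells of $w$ contain a hit $r$ for $\sigma$ with
$s^e_{r+1} \leq u$.

Define by induction on the rank when a plan is \emph{$g$-realised by stage
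$u$}. This always holds for rank $0$. The extension of $\pi$ by $\sigma$ and
$w = (e,b,i)$ is $g$-realised by stage $u$ iff $(\sigma,w)$ is $g$-dense by
stage $u$ and $\pi$ is $g$-realised by stage $s^e_0$.

This relation is $B$-recursive. It is preserved when $u$ is increased. It is
also preserved when $g$ is decreased, because merging cells into equal
groups cannot lower the proportion of those containing a hit. For a function
$G$ on plans, call $\pi$ \emph{$G$-realised} iff it is $G(\pi)$-realised by
some stage.

\begin{clm} \label{cl:bound}
If the plan with code $n$ is $n$-realised by some stage, then its rank $k$
is less than $4\kappa$.
\end{clm}

\begin{proof}
Consider an $n$-cell of $w_j = (e,b,i)$ which contains one of the hits $r$
witnessing that the plan is realised. Let $r_0$ be the least index of this
cell. Then $(n,\sigma_j,s^e_{r_0})$ is a request and
$s^e_{r_0} \leq s^e_r$. So there is a $y < \kappa 2^{n+1}$ with
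$$
   s^e_{r_0} < \phi(y) \leq s^e_{r+1}.
$$
These intervals are disjoint for different cells of one window. They are
also disjoint for different $j$, since the hits used for $w_j$ are complete
by the first tick of the clock of $w_{j+1}$. Hence $\phi$ takes at least
$k2^n/2$ values on fewer than $\kappa 2^{n+1}$ arguments.
\end{proof}

\begin{clm} \label{cl:extend}
For every recursive $G$ there is a recursive $G^*$ with the following
property. Let $\pi$ be a plan of width $\ell$, let $\sigma$ be a string of
length $\ell$ not occurring in $\pi$, and let $e \leq \ell$. Assume that
\begin{itemize}
\item $s^e_0$ exists and $G^*(\pi) \leq s^e_0$;
\item $\pi$ is $G^*(\pi)$-realised by stage $s^e_0$;
\item at least a fraction $2^{-2\ell}$ of the indices $r < 2^{s^e_0}$ are
      hits for $\sigma$ on the clock $e$.
\end{itemize}
Then some extension of $\pi$ by $\sigma$ and a window is $G$-realised.
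\end{clm}

\begin{proof}
Given $\pi$, let $b_0 = 0$ and $b_{j+1} = b_j+g_j$. Here $g_j$ is the
maximum of $G$ over the finitely many extensions of $\pi$ by one string and
one window $(e',b_j,i)$ with $e' \leq \ell$; it is $0$ if there are none.
Put $G^*(\pi) = b_{2\ell+1}$.

Under the assumptions, the hits for $\sigma$ have density at least
$2^{-2\ell}$ in the window $(e,0,0)$. Suppose that they have density at
least $2^{j-2\ell}$ in $w = (e,b_j,i)$, where $j \leq 2\ell$. The
$g_j$-cells of $w$ exist, as $b_j+g_j \leq s^e_0$. If fewer than half of
them contain a hit, then one of them has more than twice the density of $w$.
That cell has the form $(e,b_{j+1},i')$, and one continues with it.

Densities are at most $1$, so the process stops at some $j \leq 2\ell$.
Then $(\sigma,w)$ is $g_j$-dense by some stage. The extension $\pi'$ of
$\pi$ by $\sigma$ and $w$ satisfies $G(\pi') \leq g_j \leq G^*(\pi)$. Hence
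$\pi'$ is $G$-realised.
\end{proof}

\begin{clm} \label{cl:induct}
Assume that $A \not\leq_T B$. For every $k$, every recursive $G$ and every
$\rho \prec A$ there are $G$-realised plans of rank $k$ above $\rho$ with
arbitrarily large width.
\end{clm}

\begin{proof}
The case $k=0$ is immediate. Assume the claim for $k$ and fix $G$ and
$\rho$. Call a plan \emph{good} iff it has rank $k$, is above $\rho$ and is
$G^*$-realised. The set of good plans is r.e.\ in $B$. By the induction
hypothesis, there are good plans of arbitrarily large width.

First, for every $e$ there is a good plan of width at least $e$ none of
whose strings is a prefix of $A$. Otherwise $B$ could, given $m$, find a
good plan of width at least $\max\{m,e\}$ and cut its strings to length $m$.
This would give a list of at most $k$ strings containing $A \uhr m$. The
strings all of whose prefixes are in these lists form a $B$-recursive tree
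with at most $k$ infinite branches. So $A$ would be an isolated branch of
this tree, and hence $B$-recursive.

Let $\pi_1$ be such a plan and let $\ell_1$ be its width. The induction
hypothesis, applied to $G^*$ and $A \uhr \ell_1$, gives a good plan $\pi_2$
above $A \uhr \ell_1$. Thus, for every $e$, there are two good plans of
width at least $e$ such that no string of one is comparable with a string of
the other.

Relative to $B$, search for such a pair $\pi^e_1,\pi^e_2$. Let $p(e)$ be a
number which bounds their widths, the values $G^*(\pi^e_1)$ and
$G^*(\pi^e_2)$, and stages by which the two plans are realised. The function
$p$ is total and $B$-recursive.

Second, let $q(s)$ be the least $u$ for which there is a string $\tau$ of
length $s$, comparable with $\rho$, such that all requests $(n,\sigma,t)$
with $\sigma \preceq \tau$ and $t \leq s$ are answered by stage $u$. The
string $A \uhr s$ shows that $q(s)$ exists. So $q$ is total and
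$B$-recursive as well.

Apply the definition of paced to $f = \max\{p,q\}$. There are arbitrarily
large $e$ such that $p(e) \leq s^e_0$ and at least a fraction $1/e$ of the
indices $r < 2^{s^e_0}$ satisfy $q(s^e_r) \leq s^e_{r+1}$. For each such $r$
there is a string $\tau_r$ of length $s^e_r$ extending $\rho$ such that $r$
is a hit for every prefix of $\tau_r$. The length of $\tau_r$ is at least
the width of either plan. By incomparability, $\tau_r$ cannot have both a
prefix occurring in $\pi^e_1$ and a prefix occurring in $\pi^e_2$.

Hence one of the two plans, say $\pi$ with width $\ell \geq e$, has the
following property: for at least a fraction $1/(2e)$ of the
$r < 2^{s^e_0}$, the string $\tau_r$ is defined and $\tau_r \uhr \ell$ does
not occur in $\pi$. So a single string $\sigma \succeq \rho$ of length
$\ell$, not occurring in $\pi$, has hits at a fraction of at least
$$
   \frac{2^{-\ell}}{2e} \geq 2^{-2\ell}
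$$
of these indices. Claim~\ref{cl:extend} now gives a $G$-realised plan of
rank $k+1$ above $\rho$ and of width $\ell \geq e$.
\end{proof}

\noindent
If $A \not\leq_T B$, apply Claim~\ref{cl:induct} with $k = 4\kappa$ and with
$G(\pi)$ being the code of $\pi$. The resulting plan contradicts
Claim~\ref{cl:bound}. Therefore $A \leq_T B$. \qed

\medskip
\noindent
{\it Proof of Theorem~\ref{th:main}.}
Clearly $A \leq_T B$ implies $A \leq_p B$. The converse follows from
Theorems~\ref{th:paced} and~\ref{th:turing}, and Proposition~\ref{pr:bb}
translates it into the stated inequality. If $A \equiv_p B$, then
$A \leq_T B$, so $A$ is paced too. A second application of
Theorem~\ref{th:turing} gives $B \leq_T A$. \qed

\medskip
\noindent
For recursive $B$ this is a new proof that phif sets are recursive; the
proof in \cite{CHST15} goes through hyperimmunity and Kummer's Cardinality
Theorem. Being paced is shown here only to be sufficient, so the following
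question remains.

\begin{oprob}
For exactly which sets $B$ does $A \leq_p B$ imply $A \leq_T B$ for all $A$?
\end{oprob}

\section{Growth rates above the halting problem} \label{se:above}

\noindent
Say that two nondecreasing functions $f$ and $g$ have the \emph{same growth
rate} iff there is a $c$ with $f(n) \leq g(n+c)$ and $g(n) \leq f(n+c)$ for
all $n$. The next result shows that every sufficiently fast growth rate
belongs to an oracle and is far from determining it. The proof combines
forcing the jump with coding, as in Friedberg's jump inversion theorem.

\begin{thm} \label{th:invert}
Let $f$ be nondecreasing and unbounded, and assume that
$\BB(f(n)) \leq f(n+c)$ for some $c$ and all $n$. Then there are continuum
many sets $A$ such that $\BB^A$ has the same growth rate as $f$. In
particular, for every $B \geq_T K$ there are continuum many sets
$A \equiv_p B$.
\end{thm}

\begin{proof}
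The use of a computation is the least number above all its queries. As
usual, $U$ is taken to simulate other machines without additional queries.
Let $M$ be the machine which, on input $p$ and with oracle $X$, first runs
$U^X(p)$. If this halts with use $u$, then $M$ finds the least $m \geq u$
with $X(m) = 1$, queries $X(m+1)$ and outputs $m$.

Let $d$ be the coding constant of $M$, let $k = \max\{2c,d\}$ and put
$n_i = n_0+ik$ for a large $n_0$. Since $\BB$ dominates all recursive
functions, one can assume that $n \leq f(n)$ and $10f(n) \leq f(n+c)$ for
all $n \geq n_0$.

A string $\tau$ \emph{belongs to level $i$} iff $|\tau| = f(n_i)+2$ and some
program of length at most $n_i$ halts with oracle $\tau$, has use $|\tau|$
and outputs $f(n_i)$. The string $0^{f(n_0)}10$ belongs to level $0$. Two
incomparable extensions on level $i+1$ are now constructed for any $\tau$ on
level $i$.

Start with $\nu = \tau$. Repeatedly search for an unmarked program of length
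at most $n_i$ which halts on $\nu$ or on an extension of $\nu$. Mark it, and
extend $\nu$ only as far as its use requires. After some number
$r < 2^{n_i+1}$ of steps, no further program is found. The final $\nu$ then
decides all programs of length at most $n_i$. Its length is the use of a
marked program $p$, because $\tau$ belongs to level $i$.

The maximum $z$ of $|\nu|$ and the outputs of the marked programs can be
computed from $\tau$, $n_i$ and $r$. So $C(z) \leq 10f(n_i)$ when $n_0$ is
large, and
$$
   z \leq \BB(f(n_i+c)) \leq f(n_i+2c) \leq f(n_{i+1}).
$$
The two strings $\nu\,0^{f(n_{i+1})-|\nu|}\,1\,a$ with $a \in \{0,1\}$
belong to level $i+1$, as the computation of $M$ on $p$ shows.

Every set $A$ on the resulting perfect tree satisfies
$f(n_i) \leq \BB^A(n_i) \leq f(n_{i+1})$ for all $i$. So $\BB^A$ and $f$
have the same growth rate. Finally, if $B \geq_T K$, then $\BB$ is
$B$-recursive and $C^B(\BB(\BB^B(n))) \leq n+O(1)$. Thus $f = \BB^B$
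satisfies the hypothesis.
\end{proof}

\section{Summable functions and lowness} \label{se:sum}

\noindent
Call a partial function \emph{summable} iff the sum of $1/x$ over its domain
is finite. Write $A \leq_s B$ iff every summable partial $A$-recursive
function is pmajorised by a summable partial $B$-recursive function. Let $V$
be a universal prefix-free oracle machine, with complexity $H^A$, and define
$\BP^A$ like $\BB^A$, using $H^A$ in place of $C^A$. Andreev \cite{And16}
compared the unrelativised functions $\BB$ and $\BP$.

A summable partial $A$-recursive $\psi$ satisfies
$H^A(\psi(x)+1) \leq \log x+O(1)$, by the Kraft--Chaitin theorem. So the
proof of Proposition~\ref{pr:bb}, with $V$ in place of $U$, shows that
$A \leq_s B$ iff $\BP^A(n) \leq \BP^B(n+O(1))$.

Recall that $A \leq_{LR} B$ iff every set which is Martin-L\"of random
relative to $B$ is so relative to $A$. Kjos-Hanssen, Miller and Solomon
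\cite{KMS12} proved that this holds iff $H^B \leq H^A+O(1)$. The proof below
adapts the argument behind Chaitin's counting theorem
(see \cite{DH10,Nie09}).

\begin{thm} \label{th:sum}
Let $B \leq_T A$. The following are equivalent:
\begin{itemize}
\item[(a)] $A \leq_{LR} B$;
\item[(b)] $A \leq_s B$;
\item[(c)] there are a constant $c$ and an infinite $B$-recursive set $S$
           such that $\BP^A(n) \leq \BP^B(n+c)$ for all $n \in S$.
\end{itemize}
\end{thm}

\begin{proof}
The implications from (a) to (b) and from (b) to (c) follow from the
preceding paragraphs. Assume (c). List effectively and without repetition
all triples $(\sigma_i,p_i,y_i)$ such that $V^{\sigma_i}(p_i) = y_i$ with
use exactly $|\sigma_i|$. Choose $B$-recursively $n_0 < n_1 < \ldots$ in $S$
with $n_i \geq |p_i|+i$, and let
$$
   D_i = \{y : H^B(y) \leq n_i+c\}.
$$
Let $t(i,0) = 1$. For $r>0$, let $t(i,r)$ be one more than the largest of
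the first $r$ elements enumerated into $D_i$, provided that these exist. The
function $t$ is partial $B$-recursive and hence partial $A$-recursive.

For a parameter $d$, ask for a description of $t(i,r)$ of length $n_i-d$
whenever this value is defined, $i \geq d$, $\sigma_i \prec A$ and
$r < 2^{n_i-d-|p_i|}$. The total weight is at most
$\sum_{\sigma_i \prec A} 2^{-|p_i|} \leq 1$. The enumeration is uniform in
$d$, so these numbers satisfy $H^A(t(i,r)) \leq n_i-d+2\log d+O(1)$. Fix $d$
so large that this bound is at most $n_i$.

If $i \geq d$ and $\sigma_i \prec A$, then $|D_i| \geq 2^{n_i-d-|p_i|}$.
Otherwise $r = |D_i|$ would give $\BP^B(n_i+c) < t(i,r) \leq \BP^A(n_i)$,
contrary to (c).

Now, relative to $B$, ask for a description of $y_i$ of length
$|p_i|+d+c+1$ as soon as $i \geq d$ and $D_i$ has reached this size. The
total weight is at most
$$
   \sum_i |D_i|\,2^{-n_i-c-1}
   = \sum_y \ \sum_{i:\ n_i+c \geq H^B(y)} 2^{-n_i-c-1}
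   \leq \sum_y 2^{-H^B(y)} \leq 1.
$$
All but finitely many $V^A$-descriptions are accounted for in this way.
Hence $H^B \leq H^A+O(1)$, which gives (a).
\end{proof}

\noindent
The sets $A \leq_{LR} \emptyset$ are those which are low for Martin-L\"of
randomness, and they coincide with the $H$-trivial sets \cite{Nie05}. The
sets $B$ with $K \leq_{LR} B$ are the almost everywhere dominating ones
\cite{KMS12}. So both classes can be described by growth rates.

\begin{cor}
A set $A$ is $H$-trivial iff every summable partial $A$-recursive function
is pmajorised by a summable partial recursive function. A set $B \leq_T K$
is almost everywhere dominating iff $\BP^B$ and $\BP^K$ have the same growth
rate.
\end{cor}

\noindent
The assumption $B \leq_T A$ was used in Theorem~\ref{th:sum} to let $A$
enumerate the sets $D_i$. In view of Theorem~\ref{th:main}, one may ask
whether it can be dropped for typical $B$.

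\begin{oprob}
If $B$ is low for $\Omega$, does $A \leq_s B$ imply $A \leq_{LR} B$?
\end{oprob}

\end{document}
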